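# Recovering local Dirac mixtures from a nearly minimal number of moments in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture of $r$ local Dirac distributions of order $l$ has $(l+2)r$ parameters. Prony's method needs $2(l+1)r$ moments to recover it, and the known methods that use the minimal number solve a polynomial system with exponentially many solutions. We show that, for every fixed $\varepsilon>0$, all mixtures with $N$ given moments and at most $(1-\varepsilon)N$ parameters can be listed in time polynomial in $N$. More generally, for vector-valued components from any fixed algebraic family, one can list in polynomial time every mixture at which the first $(1-\varepsilon)N$ moments have injective Jacobian. The proof derives nonlinear differential equations for the Cauchy transform from the moments. As applications, we reconstruct piecewise polynomials from nearly the minimal number of Fourier coefficients, and we decompose general partially symmetric tensors with one long binary factor up to $1-\varepsilon$ times the expected generic rank.

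## 1. Introduction

The method of moments raises two questions about a mixture model: how many moments determine the parameters, and how many are needed to compute them efficiently. The first is a question about secant varieties of moment varieties [AFS16, ARS18], and the answer is usually close to the number of parameters. Efficient algorithms rest on the linear algebra of moment matrices and often need a constant factor more. In this paper we remove this factor for mixtures of local Dirac distributions.

A local Dirac of order $l$ is a linear combination of a Dirac measure and its first $l$ derivatives. A mixture of $r$ of them has the moments
$$m_s=\sum_{j=1}^r\sum_{a=0}^{l}\lambda_{ja}\,s(s-1)\cdots(s-a+1)\,\xi_j^{\,s-a}.$$
Such sequences arise from the local mixture models of statistics [Mar02] and from Fourier coefficients of piecewise polynomials [VMB02]. Prony's method recovers the $(l+2)r$ parameters in polynomial time from $2(l+1)r$ moments; see [Mou18]. It treats the denominator $\prod_j(z-\xi_j)^{l+1}$ of the generating function as an arbitrary polynomial, and so it gains nothing from the multiple roots.

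Batenkov and Yomdin [BY13] showed that $(l+2)r$ moments determine the parameters locally. Grosdos Koutsoumpelias and Wageringel [GW20] studied the corresponding moment varieties and gave an algorithm designed to use only one further moment; see also [Bat17]. It solves $r$ equations of degree $l+1$ in $r$ unknowns and then selects among $(l+1)^r$ candidates. They also asked for a multivariate version. To our knowledge, no polynomial-time method was known that improves on Prony's count by a constant factor.

Our first main result, Theorem 4.1, says that the parameter count can be approached arbitrarily closely in polynomial time. Fix $\varepsilon>0$. Given $N$ moments, one can list in time $N^{O(1)}$ all mixtures with these moments whose orders $l_1,\dots,l_r$ satisfy
$$\sum_{j=1}^r(l_j+2)\le(1-\varepsilon)N.$$
No genericity is assumed, and the orders need not be known or bounded. The statement is false for $\varepsilon=0$. Indeed, Proposition 4.8 shows that the list then has length $(l+1)^r$ and that one more moment singles out a general mixture. This answers two questions of [GW20].

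Our second main result, Theorem 4.2, shows that this is a general phenomenon. Let the components be vector-valued, with coefficients in any fixed algebraic variety. If the first $(1-\varepsilon)N$ moments have injective Jacobian at a mixture, then that mixture is on a list computed from $N$ moments in polynomial time. For general mixtures, an injective Jacobian is necessary for recovery by any method. Hence in all these models the threshold for efficient recovery agrees with the threshold for algebraic identifiability, up to a factor arbitrarily close to one.

The algorithm interpolates a differential equation for the generating function of the moments and then solves it. This scheme comes from list decoding: the interpolation follows Guruswami and Sudan [GS99], and differential equations were used to decode multiplicity codes in [GWa13, Kop15]. Two new ingredients give the sharp threshold. In Section 3 we construct differential polynomials whose pole order, per unit of degree, is essentially the number of parameters of a component. This is inspired by Demailly's existence theorem for jet differentials [Dem11], but our proof is an elementary count of partitions. In Section 4 we show that an injective Jacobian forces the interpolated equation to vanish with almost maximal multiplicity. One equation then yields a separate equation for each coordinate.

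Section 5 contains applications to Fourier reconstruction, local mixture models and multivariate mixtures. In the last case we obtain polynomial-time tensor decomposition at ranks exceeding the cactus barrier for flattening methods [Gał17, Buc26] by an arbitrarily large factor.

Our results concern exact data. The constants and the exponent of the running time depend on $\varepsilon$ and are very large, and we make no claim about numerical stability.

## 2. Preliminaries

### 2.1. Moments

We work over $\mathbb C$ and fix an integer $q\ge1$. The *local Dirac* at $\xi\in\mathbb C$ with nonzero coefficient vector $\lambda=(\lambda_0,\dots,\lambda_l)\in(\mathbb C^q)^{l+1}$ is the linear map
$$\mathbb C[x]\to\mathbb C^q,\qquad g\mapsto\sum_{a=0}^l\lambda_a\,g^{(a)}(\xi).$$
Its *order* is the largest $a$ with $\lambda_a\neq0$. A *mixture* $\nu$ is a sum of local Diracs at distinct points $\xi_1,\dots,\xi_r$, with coefficient vectors $\lambda^1,\dots,\lambda^r$. The mixing weights are absorbed into these vectors. The *moments* of $\nu$ are $m_s=\nu(x^s)$, and its *Cauchy transform* is
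$$F(z)=\sum_{s\ge0}m_sz^{-s-1}=\sum_{j=1}^r\varphi_{\lambda^j}(z-\xi_j),\qquad \varphi_\lambda(u)=\sum_a a!\,\lambda_a\,u^{-a-1}.$$
By partial fractions, mixtures correspond bijectively to nonzero vectors of rational functions that vanish at infinity.

For a rational function $G$, let $\deg G$ be the largest exponent in its expansion at infinity, with $\deg0=-\infty$. We count poles in $\mathbb C$ with multiplicity. Then
$$G\ne0\text{ has at most }\Pi\text{ poles}\quad\Longrightarrow\quad\deg G\ge-\Pi.\tag{2.1}$$

We treat two settings in parallel. In each, $p(\lambda)$ denotes the number of parameters of a component, including its location.

* **Setting I.** Here $q=1$ and components of all orders are allowed. A component of order $l$ has $p(\lambda)=l+2$.
* **Setting II.** Here $q$, $l$ and a closed subvariety $\Theta\subseteq(\mathbb C^q)^{l+1}$ of pure dimension $e$ are fixed. Coefficient vectors must lie in the set $\Theta^\circ$ of nonzero smooth points of $\Theta$, and $p(\lambda)=e+1$. We speak of *$\Theta$-mixtures*.

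A mixture has $p(\nu)=\sum_jp(\lambda^j)$ parameters. They vary in a complex manifold of dimension $p(\nu)$, where in Setting I we keep the orders fixed.

**Definition 2.1.** A mixture is *$M$-regular* if the map from the parameters to $(m_0,\dots,m_{M-1})$ has injective differential at it.

For irreducible $\Theta$, a general $\Theta$-mixture with $r$ components is $M$-regular if and only if this map is generically finite. This is *algebraic identifiability* in the sense of [ARS18].

**Lemma 2.2** (cf. [BY13])**.** *In Setting I, every mixture $\nu$ is $p(\nu)$-regular.*

*Proof.* The derivatives of $F$ with respect to the parameters form a basis of the span of the functions $(z-\xi_j)^{-a}$, $1\le a\le l_j+2$. By (2.1), a nonzero element of this span has degree at least $-p(\nu)$. ∎

### 2.2. Differential polynomials

A *differential polynomial* is a polynomial $P$ in variables $Y_{ia}$, where $1\le i\le q$ and $a\ge0$. Its coefficients may depend on $z$. The variables with first index $i$ form the $i$-th *block*. For a vector $G$ of meromorphic functions, $P[G]$ is obtained by substituting $G_i^{(a)}$ for $Y_{ia}$.

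For an exponent $\alpha=(\alpha_{ia})$, put $|\alpha|_i=\sum_a\alpha_{ia}$ and $|\alpha|=\sum_i|\alpha|_i$. We write $\partial_\alpha$ for the divided partial derivative in the variables $Y$, so that
$$P[G+H]=\sum_\alpha(\partial_\alpha P)[G]\cdot Y^\alpha[H].\tag{2.2}$$

### 2.3. Computation

We regard complex numbers as pairs of real numbers, and we count arithmetic operations and comparisons. A mixture is returned through its Cauchy transform, whose coefficients are described exactly as algebraic numbers over the input. If the moments lie in $\mathbb Q(\mathrm i)$ and $\Theta$ is defined over $\mathbb Q$, then "polynomial time" also holds for bit operations, in terms of the length of the input.

Apart from linear algebra, we use the following consequence of cylindrical algebraic decomposition.

**Theorem 2.3** ([Col75], [BPR06, Chapter 11])**.** *Consider first-order formulas over $\mathbb R$ in a fixed number of variables, free and bound. If such a formula defines a finite set, then its points can be listed in time polynomial in the length of the formula and the degrees of its polynomials.*

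A semialgebraic set has finitely many isolated points, and being isolated is a first-order property. So the theorem also lists the isolated points of any set defined in a fixed number of variables.

## 3. Differential polynomials with poles of low order

Each differentiation raises the order of a pole by one. A monomial in high derivatives of $F$ therefore has poles of very high order. In this section we show that most of this growth can be cancelled at the cost of few linear conditions.

**Theorem 3.1.** *Fix Setting I or II, and let $\delta>0$. There are an integer $k\ge1$, a finite nonempty set $A$ of exponents that is closed under decreasing entries, and a subspace $R$ of $\operatorname{span}_{\mathbb C}\{Y^\alpha:\alpha\in A\}$ with the following properties.*

(a) *$|\alpha|_i\le k$ for all $\alpha\in A$ and all $i$.*

(b) *$\sum_{\alpha\in A}(qk-|\alpha|)\le2\delta qk\,|A|$.*

(c) *$\dim R\ge|A|/2$.*

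(d) *Let $P\in R$, let $\lambda$ be the coefficient vector of a component, and let $H$ be holomorphic at $u=0$. Then $P[\varphi_\lambda+H]$ has a pole of order at most $(1+\delta)k\,p(\lambda)$ at $u=0$.*

We take for $A$ the monomials of bounded degree and weight, and we choose the weight bound by averaging. Fix an integer $c\ge1$ and define the *weight*
$$\omega(\alpha)=\sum_{i,a}(a+c)\,\alpha_{ia}.$$
For a large real number $\mu$, put
$$\rho=\exp(-1/\mu),\qquad\kappa=\mu\log\mu,\qquad k=\lceil(1+\delta)\kappa\rceil,$$
so that $\rho^\kappa=1/\mu$. For $w\in\mathbb N$, let
$$A_w=\{\alpha:\ \omega(\alpha)\le w\ \text{ and }\ |\alpha|_i\le k\text{ for all }i\}.$$
Let $S$ be a geometric random variable with $\Pr(S\ge s)=\rho^s$ for $s=0,1,2,\dots$

**Lemma 3.2.** *Let $h_\mu\colon\mathbb N\to\mathbb R_{\ge0}$ be functions with $\mathbb E\,h_\mu(S)\to0$ as $\mu\to\infty$. For all large $\mu$ there is a $w$ such that $A=A_w$ satisfies (b) and*
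$$\sum_{\alpha\in A}h_\mu\bigl(w-\omega(\alpha)\bigr)\le|A|/2.\tag{3.1}$$

*Proof.* Let the $\alpha_{ia}$ be geometric random variables with $\Pr(\alpha_{ia}\ge s)=\rho^{(a+c)s}$, independent of each other and of $S$. Almost surely only finitely many are nonzero. Put $W=\omega(\alpha)+S$. The probability of a pair $(\alpha,S)$ is proportional to $\rho^W$. Let $\mathcal E$ be the event that $|\alpha|_i\le k$ for all $i$. Conditionally on $\mathcal E$ and $W=w$, the exponent $\alpha$ is therefore uniform on $A_w$.

We have $1/(\exp t-1)=1/t+O(1)$ for $0<t\le1$, and $1/(\exp t-1)\le2\exp(-t)$ for $t\ge1$. Hence
$$\mathbb E\,|\alpha|_i=\sum_{j\ge c}\frac1{\exp(j/\mu)-1}=\kappa+O(\mu).$$
Moreover,
$$\operatorname{Var}|\alpha|_i=\sum_{j\ge c}\frac1{4\sinh^2\bigl(j/(2\mu)\bigr)}\le\sum_{j\ge1}\frac{\mu^2}{j^2}\le2\mu^2.$$
Since $\mu=o(\kappa)$, Chebyshev's inequality gives $\Pr(\mathcal E)\to1$. The same estimates give $\mathbb E\,\bigl|k-|\alpha|_i\bigr|\le\delta\kappa+O(\mu)$. Therefore
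$$\mathbb E\left[\frac{qk-|\alpha|}{2\delta qk}+2h_\mu(S)\ \middle|\ \mathcal E\right]\le\frac12+o(1).$$
For large $\mu$, there is thus a $w$ such that this expectation is at most $1$ after conditioning also on $W=w$. Both summands are nonnegative on $\mathcal E$, so each has average at most $1$ over $A_w$. These are the two claims. ∎

*Proof of Theorem 3.1.* In each setting we choose $c$, take $A=A_w$, and define $R$ by linear conditions whose number is bounded by the left side of (3.1). It then suffices to check (d) and $\mathbb E\,h_\mu(S)\to0$.

*Setting I.* Let $c=1$. A germ with a pole of order $b\ge1$ has the form $G=u^{-b}K$ with $K$ holomorphic. By Leibniz's rule, $G^{(a)}$ is a linear combination of the terms $u^{-b-(a-a')}K^{(a')}$ with $a'\le a$. The coefficients are integers independent of $K$.

For $\beta\in A$, it follows that $Y^\beta[G]$ is a combination of terms
$$u^{-b|\alpha|-(\omega(\beta)-\omega(\alpha))}\,Y^\alpha[K],\qquad|\alpha|=|\beta|,\quad\omega(\alpha)\le\omega(\beta).$$
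All these $\alpha$ lie in $A$. So for $P$ in the span of the $Y^\beta$, $\beta\in A$, we have
$$P[G]=\sum_{\alpha\in A}\ \sum_{s=0}^{w-\omega(\alpha)}\ell_{b,\alpha,s}(P)\,u^{-b|\alpha|-s}\,Y^\alpha[K],$$
with linear forms $\ell_{b,\alpha,s}$ that do not depend on $K$.

Define $R$ by requiring $\ell_{b,\alpha,s}(P)=0$ for all $b\ge1$, all $\alpha$ and all $s>(1+\delta b)\kappa$. For $P\in R$, the pole of $P[G]$ has order at most
$$bk+(1+\delta b)\kappa\le(1+\delta)k(b+1).$$
A component with a pole of order $b$ has $b+1$ parameters, so (d) holds.

The number of conditions is the left side of (3.1), where $h_\mu(t)$ counts the pairs $(b,s)$ with $b\geq1$ and $(1+\delta b)\kappa<s\le t$. Since $1/(1-\rho)\le\mu+1$, we get
$$\mathbb E\,h_\mu(S)=\sum_{b\ge1}\ \sum_{s>(1+\delta b)\kappa}\rho^s\le(\mu+1)\sum_{b\ge1}\mu^{-1-\delta b}\longrightarrow0.$$

*Setting II.* Let $c=l+1$ and $D=(1+\delta)(e+1)\kappa$. By (2.2),
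$$P[\varphi_\lambda+H]=\sum_{\alpha\in A}(\partial_\alpha P)[\varphi_\lambda]\cdot Y^\alpha[H].$$
The monomials of $\partial_\alpha P$ have weight at most $s=w-\omega(\alpha)$. The function $\varphi_\lambda^{(a)}$ is linear in $\lambda$ and is a polynomial of degree at most $a+c$ in $1/u$. Hence $(\partial_\alpha P)[\varphi_\lambda]$ is a polynomial of degree at most $s$ in $1/u$, and of degree at most $s$ in $\lambda$. Restricted to $\lambda\in\Theta$, such polynomials form a space of dimension at most $C(s+1)^{e+1}$, where $C$ depends only on $\Theta$.

Define $R$ by requiring this restriction to vanish whenever $s>D$. The remaining terms have poles of order at most $D\le(1+\delta)k(e+1)$, so (d) holds.

The number of conditions is at most the left side of (3.1), where $h_\mu(s)=C(s+1)^{e+1}$ for $s>D$ and $h_\mu(s)=0$ otherwise. Put $D'=\lfloor D\rfloor+1$. The variable $S$ is memoryless and $\mathbb E\,S^j=O(\mu^j)$, so
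$$\mathbb E\,h_\mu(S)=C\rho^{D'}\,\mathbb E\,(D'+1+S)^{e+1}=O\bigl(\mu^{-(1+\delta)(e+1)}\kappa^{e+1}\bigr)\longrightarrow0.\qquad∎$$

**Remark 3.3.** The space $R$ is defined over $\mathbb Q$ in Setting I, and also in Setting II if $\Theta$ is. The concentration of $|\alpha|_i$ near $\mu\log\mu$ is the law of Erdős and Lehner [EL41] for the number of parts of a random partition. The model with independent geometric variables is that of Fristedt [Fri93]. Concentration caused by a divergent harmonic sum also underlies [Dem11].

## 4. Recovery of parameters

We now state the two main results.

**Theorem 4.1.** *For every $0<\varepsilon<1$ there is a deterministic algorithm with running time polynomial in $N$ that does the following. Given $m_0,\dots,m_{N-1}\in\mathbb C$, it lists all mixtures of local Diracs that have these moments and whose orders satisfy $\sum_j(l_j+2)\le(1-\varepsilon)N$.*

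**Theorem 4.2.** *For every $\Theta$ as in Setting II and every $0<\varepsilon<1$ there is a deterministic algorithm with running time polynomial in $N$ that does the following. Given $m_0,\dots,m_{N-1}\in\mathbb C^q$, it returns a list of $\Theta$-mixtures with these moments. The list contains every such mixture that is $M$-regular for some $M\le(1-\varepsilon)N$.*

We call a mixture a *target* if the relevant theorem requires it to be listed. We first compute differential equations that hold for all targets. Their solutions depend on a bounded number of initial values, which we then determine with Theorem 2.3.

Throughout, put $\delta=\varepsilon/(7q)$ and take $k$, $A$, $R$ from Theorem 3.1. Choose $n\ge1$ such that only variables $Y_{ia}$ with $a<n$ occur in $A$. These data do not depend on $N$.

### 4.1. From moments to differential equations

Put $f=\sum_{s<N}m_sz^{-s-1}$ and $B=\lfloor4\delta qkN\rfloor$.

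**Lemma 4.3.** *By solving a linear system of size $O(N)$, one finds a nonzero $Q\in\mathbb C[z]_{\le B}\otimes R$ such that*
$$\deg\,(\partial_\alpha Q)[F]\le B-(qk-|\alpha|)N\qquad\text{for all }\alpha\in A\tag{4.1}$$
*holds for the Cauchy transform $F$ of every mixture with the given moments.*

*Proof.* We first impose (4.1) with $f$ in place of $F$. The function $(\partial_\alpha Q)[f]$ always has degree at most $B$, so this amounts to $(qk-|\alpha|)N$ linear conditions for each $\alpha$. By (b) and (c), their total number is at most
$$2\delta qkN\,|A|<(B+1)\dim R.$$
Hence there is a nonzero solution.

By (2.2), $(\partial_\alpha Q)[F]$ is a linear combination of the products $(\partial_{\alpha+\beta}Q)[f]\cdot Y^\beta[F-f]$. The second factor has degree at most $-|\beta|N$. So every product satisfies the bound in (4.1). ∎

For each $i$, regard $Q$ as a polynomial in the blocks other than the $i$-th, and let $Q_i$ be any nonzero coefficient. It is a differential polynomial over $\mathbb C[z]$ in the $i$-th block alone. For $q=1$ we have $Q_1=Q$.

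**Proposition 4.4.** *In Setting II, assume $N\ge n/\delta$. In both settings, the Cauchy transform $F=(F_1,\dots,F_q)$ of every target satisfies $Q_i[F_i]=0$ for all $i$.*

*Proof.* Let $p$ be the number of parameters of the target.

In Setting I, property (d) shows that $Q[F]$ has at most $(1+\delta)kp$ poles, and
$$(1+\delta)kp\le(1+\delta)(1-\varepsilon)kN<(1-4\delta)kN.$$
By (4.1), its degree is at most $-(1-4\delta)kN$. So $Q[F]=0$ by (2.1).

Now consider Setting II. Let $d$ be the least value of $|\alpha|$ with $(\partial_\alpha Q)[F]\ne0$. It exists because $Q\ne0$. We will show that
$$d>(q-1)k.\tag{4.2}$$
This suffices. Indeed, by (a) it gives $(\partial_\alpha Q)[F]=0$ for all $\alpha$ with $|\alpha|_i=0$. By Taylor expansion in the other blocks, $Q$ becomes the zero polynomial when the derivatives of $F_i$ are substituted for the $i$-th block. Hence $Q_i[F_i]=0$.

To prove (4.2), consider the leading form
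$$Q^*=\sum_{|\alpha|=d}(\partial_\alpha Q)[F]\cdot Y^\alpha\ne0.$$
Let $T$ be the span of the derivatives of $F$ with respect to the parameters. By regularity, $\dim T=p\le qM$, and every nonzero element of $T$ has a nonzero coefficient at one of $z^{-1},\dots,z^{-M}$. Put $T^+=T\oplus\mathbb C[z]^q$. We evaluate $Q^*$ on elements of $T^+$ that are small at infinity.

*Step 1: poles.* Let $E=\lfloor(1+\delta)k(e+1)\rfloor$. We claim that
$$\prod_{j=1}^r(z-\xi_j)^E\cdot Q^*[\eta]\ \text{ is a polynomial for every }\eta\in T^+.\tag{4.3}$$
Move the parameters along a holomorphic curve, and add $t$ times the polynomial part of $\eta$. This gives a family $F_t=F+t\eta+O(t^2)$ with poles $\xi_j(t)$ and coefficient vectors in $\Theta^\circ$. By (d), the function
$$t^{-d}\prod_j\bigl(z-\xi_j(t)\bigr)^E\,Q[F_t]$$
is a polynomial in $z$ for small $t\neq0$, of degree bounded independently of $t$. By (2.2) and the choice of $d$, it converges as $t\to0$ to the function in (4.3), at every $z\notin\{\xi_1,\dots,\xi_r\}$. This proves (4.3).

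*Step 2: test functions.* Write a nonzero $\eta\in T^+$ as $z^{-s}(v+O(1/z))$ with $0\ne v\in\mathbb C^q$. Its *leading position* is $(s,i)$, where $i$ is the index of the first nonzero coordinate of $v$.

The elements of $T$ have exactly $p$ distinct leading positions, all with $1\le s\le M$. Let $\sigma_i$ be the number of those with second entry $i$. Then
$$\sigma_i\le M,\qquad\sum_i\sigma_i=p.$$
Polynomials supply all positions with $s\le0$. So for each $i$ we can choose $n$ elements
$$\eta_{ih}=z^{-s_{ih}}\bigl(v_{ih}+O(1/z)\bigr)\in T^+,\qquad0\le h<n,$$
with distinct leading positions $(s_{ih},i)$ such that $s_{ih}\ge\sigma_i-n$.

*Step 3: a nonzero value.* Introduce variables $t_{ih}$ and expand
$$Q^*\Bigl[\sum_{i,h}t_{ih}\eta_{ih}\Bigr]=\sum_{|\beta|=d}G_\beta(z)\,t^\beta.$$
By (4.3), each $G_\beta$ has at most $Er\le(1+\delta)kp$ poles. We claim that $G_\beta\ne0$ for some $\beta$ with $|\beta|_i\le k$ for all $i$.

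Rewrite $Q^*$ as a polynomial in the variables $z^aY_{ia}$. Let $b$ be the largest degree of its coefficients, and let $\overline Q\neq0$ be the polynomial formed by their coefficients at $z^b$. It has degree at most $k$ in each block. By (4.1),
$$b\le B-(qk-d)N.$$
Writing $(x)_a$ for the falling factorial, we have
$$z^a\eta_{ih}^{(a)}=z^{-s_{ih}}\bigl((-s_{ih})_a\,v_{ih}+O(1/z)\bigr).$$
It follows that
$$G_\beta=z^{\,b-\sum\beta_{ih}s_{ih}}\bigl(c_\beta+O(1/z)\bigr),\tag{4.4}$$
where $c_\beta$ is the coefficient of $t^\beta$ in $\overline Q\circ L$, and $L$ is the linear map
$$L_{ia}(t)=\sum_{i',h}t_{i'h}\,(-s_{i'h})_a\,(v_{i'h})_i.$$

The $i$-th block of $L$ involves only the blocks $i'\le i$ of $t$. The diagonal blocks of $L$ are invertible by Vandermonde's determinant, since $(v_{ih})_i\neq0$ and the $s_{ih}$ are distinct for fixed $i$.

Order the multidegrees $(|\beta|_q,\dots,|\beta|_1)$ lexicographically, and consider the largest one that occurs in $\overline Q$. The off-diagonal blocks of $L$ only lower the multidegree. So the part of $\overline Q\circ L$ in this multidegree is the corresponding part of $\overline Q$ composed with the diagonal blocks. It is nonzero. This gives a $\beta$ with $c_\beta\ne0$ and $|\beta|_i\le k$ for all $i$.

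*Step 4: comparison.* For this $\beta$, (2.1) and (4.4) yield
$$(qk-d)N+\sum_i|\beta|_i(\sigma_i-n)\le B+(1+\delta)kp.$$
Since $|\beta|_i\le k$ and $\sigma_i\le M$, we have
$$\sum_i|\beta|_i\,\sigma_i=kp-\sum_i\bigl(k-|\beta|_i\bigr)\sigma_i\ge kp-(qk-d)M.$$
Using $p\le qN$ and $n\le\delta N$, we obtain
$$(qk-d)(N-M)\le B+\delta kp+qkn\le6\delta qkN=\tfrac67\,\varepsilon kN.$$
As $N-M\ge\varepsilon N$, this gives $qk-d<k$, which is (4.2). ∎

### 4.2. Solving the differential equations

The next lemma parametrizes the rational solutions of one equation by their initial values. The reduction to a nonsingular equation is standard; compare [Kop15].

**Lemma 4.5.** *Fix $n$ and $k$. Let $0\neq P\in\mathbb C[z][Y_0,\dots,Y_{n-1}]$ have degree at most $k$ in $Y$ and at most $\Delta$ in $z$. In time polynomial in $\Delta$ one can compute a list of triples $(z_0,U,V)$, with $z_0\in\mathbb Z$ and $U,V\in\mathbb C[t_0,\dots,t_{n-1},z]$, such that the following holds.*

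*Let $G$ be a rational function that vanishes at infinity, has at most $\Delta$ poles, and satisfies $P[G]=0$. Then for some triple, $G$ is regular at $z_0$ and*
$$G=\frac{U(t,z)}{V(t,z)}\qquad\text{at}\quad t=\bigl(G(z_0),\dots,G^{(n-1)}(z_0)\bigr).$$
*This fraction is in lowest terms, and the specialization of $t$ does not lower the degree of $V$ in $z$.*

*Proof.* Starting from $P$, differentiate repeatedly with respect to the highest variable $Y_a$ that occurs. After at most $k$ steps we reach a nonzero element of $\mathbb C[z]$. So this chain has consecutive members $P_0$ and $P_1=\partial P_0/\partial Y_b$, with $Y_b$ the highest variable of $P_0$, such that $P_0[G]=0$ and $P_1[G]\ne0$.

The function $P_1[G]$ has at most $(kn+1)\Delta$ zeros. Hence some $z_0\in\{0,\dots,(kn+2)\Delta\}$ is neither one of these zeros nor a pole of $G$. Let $\gamma\le\Delta$ be the number of poles of $G$. We produce one triple for each choice of $P_0$, $z_0$ and $\gamma$.

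Define the derivations
$$\mathcal D_0=\frac\partial{\partial z}+\sum_{a<b}Y_{a+1}\frac\partial{\partial Y_a},\qquad\mathcal D=\mathcal D_0-\frac{\mathcal D_0P_0}{P_1}\,\frac\partial{\partial Y_b}.$$
Differentiating $P_0[G]=0$ shows that $\mathcal D$ acts as $d/dz$ after substitution of $G$. Thus $G^{(h)}=(\mathcal D^hY_0)[G]$. We have $\mathcal D^hY_0=C_h/P_1^{2h}$, where the polynomials $C_h$ satisfy
$$C_0=Y_0,\qquad C_{h+1}=P_1^2\,\mathcal DC_h-2h\,C_hP_1\,\mathcal DP_1.$$
Their degrees and sizes grow polynomially in $h$ and $\Delta$. So in polynomial time we can express the Taylor coefficients $g_0,\dots,g_{2\gamma-1}$ of $G$ at $z_0$ as rational functions of $t$, with powers of $P_1(z_0,t)$ as denominators.

Put $y=z-z_0$ and write $G=U_G/V_G$ in lowest terms, with $V_G=\sum_{a=0}^\gamma v_ay^a$ and $v_0=1$. Then
$$\sum_{a=0}^\gamma v_a\,g_{h-a}=0\qquad(\gamma\le h<2\gamma).$$
This square system for $v_1,\dots,v_\gamma$ is nonsingular. Indeed, a homogeneous solution gives polynomials $\tilde V$ and $\tilde U$ with $\deg\tilde V\le\gamma$, $\deg\tilde U<\gamma$, $\tilde V(z_0)=0$ and $\tilde VG\equiv\tilde U\pmod{y^{2\gamma}}$. For degree reasons $\tilde VU_G=\tilde UV_G$. So $\tilde V$ is a constant multiple of $V_G$, and therefore zero.

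Cramer's rule now expresses $V_G$ rationally in $t$. The numerator $U_G$ is the truncation of $V_GG$ below degree $\gamma$ in $y$. Multiplying both by the determinant and by a power of $P_1(z_0,t)$ gives $U$ and $V$. The determinants involve a fixed number of variables and have polynomial degree, so they can be computed in polynomial time by interpolation. ∎

**Algorithm 1** (Parameter recovery from $N$ moments).

*Input:* the moments $m_0,\dots,m_{N-1}$.

*Output:* a list of mixtures with these moments that contains all targets.

1. Compute $Q$ as in Lemma 4.3 and extract $Q_1,\dots,Q_q$.
2. Apply Lemma 4.5 to each $Q_i$. Take $\Delta=\max(B,N)$ in Setting I and $\Delta=\max(B,(l+1)qN)$ in Setting II.
3. Run through all $1\le r\le qN$ and all choices of one triple $(z_i,U_i,V_i)$ for each $i$. In Setting I, keep only the choices with $\deg_zV_1+r\le(1-\varepsilon)N$. For $t=(t^1,\dots,t^q)\in(\mathbb C^n)^q$, let $F^t$ have the coordinates $U_i(t^i,z)/V_i(t^i,z)$. Let $\mathcal S$ be the set of all $t$ with the following properties.
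   * (i) Each $V_i(t^i,z)$ has full degree in $z$, is nonzero at $z_i$ and is coprime to $U_i(t^i,z)$. The vector $t^i$ consists of the derivatives of $F^t_i$ at $z_i$ of orders $0,\dots,n-1$.
   * (ii) $F^t-f=O(z^{-N-1})$ at infinity.
   * (iii) The polynomial $\prod_iV_i(t^i,z)$ has exactly $r$ distinct roots.
   * (iv) In Setting II, for each root $\xi$ there is a $\lambda\in\Theta^\circ$ such that $F^t(z)-\varphi_\lambda(z-\xi)$ is bounded near $\xi$.
4. Return $F^t$ for every isolated point $t$ of every set $\mathcal S$.

*Proof of Theorems 4.1 and 4.2.* A target has at most $qN$ parameters. If $N<n/\delta$ in Setting II, the number of parameters is therefore bounded. In that case we apply Theorem 2.3 directly to the moment equations, of which the targets are isolated solutions. In all other cases we use Algorithm 1.

*Running time.* Steps 1 and 2 take polynomial time, and Step 3 has polynomially many choices. Conditions (i)–(iii) are given by polynomially many equations and inequations of polynomial degree in $t$. For (iii), one uses the subresultants of the polynomial and its derivative. Condition (iv) is a first-order formula over $\mathbb R$ in a bounded number of further variables. Since $qn$ does not depend on $N$, Theorem 2.3 carries out Step 4 in polynomial time.

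*Correctness.* By construction, every output is a mixture of the allowed kind with the given moments. Let $F$ be the Cauchy transform of a target. Each $F_i$ has at most $\Delta$ poles. By Proposition 4.4 and Lemma 4.5, we have $F=F^t$ for a point $t$ of one of the sets $\mathcal S$. It remains to show that $t$ is isolated.

Let $t'\in\mathcal S$ tend to $t$. The degrees of the denominators are constant, so their roots converge with multiplicities. By (iii), $F^{t'}$ eventually has exactly one pole $\xi_j'$ near each $\xi_j$, and no others. In Setting I, this pole has the same order as $\xi_j$.

The coefficients of the principal part at $\xi'_j$ are contour integrals of $(z-\xi_j')^aF^{t'}(z)$ over a fixed small circle, so they converge too. Hence the parameters of $F^{t'}$ tend to those of $F$.

The moment map is an immersion at $F$, by Lemma 2.2 in Setting I and by hypothesis in Setting II. It is therefore locally injective. Now (ii) gives $F^{t'}=F$ for $t'$ close to $t$, and (i) gives $t'=t$. ∎

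**Example 4.6.** A small space $R$ already improves on Prony's method. Let $q=1$ and let all $r$ components have order $1$, so that Prony's method needs $4r$ moments. Let $R$ be spanned by
$$1,\quad Y_0,\quad Y_1,\quad Y_0^2,\quad Y_0Y_1,\quad Y_1^2,\quad Y_0^3.$$
Evaluated at $F$, these have poles of order at most $6$. With $k=3$, the interpolation in Lemma 4.3 has $10N$ conditions, so we can take $B=\lfloor10N/7\rfloor$. Then $Q[F]$ has at most $6r$ poles and degree at most $-11N/7$. Hence a first-order differential equation gives recovery for $N>42r/11\approx3.82\,r$. Theorem 4.1 lowers the constant to any number greater than $3$.

**Example 4.7.** Let $q=1$ and $l=0$, and let $\Theta$ be a finite set of nonzero weights. The space $T$ consists of the derivatives of the functions $\sum_jc_j/(z-\xi_j)$. By (2.1), every $\Theta$-mixture with $r$ components is $(r+1)$-regular. So atomic measures with weights in a fixed finite set can be listed in polynomial time from $(r+1)/(1-\varepsilon)$ moments, where Prony's method uses $2r$.

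### 4.3. Identifiability at the threshold

The following elementary proposition shows that Theorem 4.1 fails for $\varepsilon=0$, and that a general mixture is the only one of its kind on the list. It confirms the identifiability degree and the rational identifiability predicted in [GW20, Section 5].

**Proposition 4.8.** *Consider the mixtures of $r$ local Diracs of order $l$, with $q=1$.*

(a) *For $N=(l+2)r$, a general vector in $\mathbb C^N$ is the moment vector of exactly $(l+1)^r$ of them.*

(b) *For $N>(l+2)r$, those that share their first $N$ moments with another mixture of at most $r$ components of order at most $l$ form a set of codimension at least $N-(l+2)r$.*

*Proof.* Regard a moment vector as a linear form $\sigma$ on $\mathbb C[x]_{<N}$, and put $b=N-(l+1)r$. For $g\in\mathbb P(\mathbb C[x]_{\le r})$, let $U_g=g^{l+1}\,\mathbb C[x]_{<b}$. The pairs $(g,\sigma)$ with $\sigma(U_g)=0$ form a vector bundle $I$ over $\mathbb P^r$, of total dimension $r+N-b$. By Hermite interpolation, our mixtures correspond bijectively to a dense open subset of $I$, with $g=\prod_j(x-\xi_j)$.

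(a) Here $b=r$ and $\dim I=N$. The fibre of $I\to\mathbb C^N$ over $\sigma$ is cut out in $\mathbb P^r$ by $r$ equations of degree $l+1$, so it is nonempty. A general fibre is therefore finite, reduced and contained in the open subset. By Bézout's theorem it has $(l+1)^r$ points.

(b) The second mixture is supported on the roots of some squarefree $g'$ of degree $r$. If $\operatorname{lcm}(g,g')^{l+1}$ has degree at most $N$, the two mixtures coincide by Hermite interpolation. Otherwise $U_g\cap U_{g'}=0$. The triples $(g,g',\sigma)$ of this kind form a set of dimension at most $2r+N-2b=\dim I-(b-r)$. ∎

## 5. Applications

### 5.1. Piecewise polynomials and Fourier coefficients

Let $\psi$ be a nonconstant $2\pi$-periodic function that is piecewise polynomial of degree at most $l$, with at most $r$ break points $t_j$. Such functions depend on $(l+2)r$ parameters. Prony-type reconstruction uses about $2(l+1)r$ Fourier coefficients [VMB02].

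**Corollary 5.1.** *Fix $0<\varepsilon<1$, and suppose $(l+2)r\le(1-\varepsilon)(2s+1)$. Then all such functions with given Fourier coefficients $c_{-s},\dots,c_s$ can be listed in time polynomial in $s$. If also $(l+2)r\le2s-1$, then for general $\psi$ the list consists of $\psi$ alone.*

Here a function is described by its mean, the points $\xi_j=\exp(-\mathrm it_j)$ and the jumps of its derivatives.

*Proof.* We use the reduction of [VMB02] and [GW20, Section 6]. Let $J_{ja}$ be the jump of $\psi^{(l-a)}$ at $t_j$. As a distribution, $\psi^{(l+1)}=\sum_{j,a}J_{ja}\delta_{t_j}^{(a)}$. Hence
$$2\pi(\mathrm ih)^{l+1}c_h=\sum_j\sum_{a=0}^lJ_{ja}(\mathrm ih)^a\,\xi_j^h.$$
For $h=-s,\dots,s$, these are the first $2s+1$ moments of a mixture with at most $r$ components of order at most $l$, supported on the unit circle. It satisfies $m_s=0$.

Conversely, such a mixture determines the $J_{ja}$. The condition $m_s=0$ allows periodic integration, and $c_0$ then determines $\psi$. So the first claim follows from Theorem 4.1.

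The mixtures obtained in this way are Zariski dense in an irreducible hypersurface of the parameter space. The exceptional set of Proposition 4.8(b) has codimension at least two, which gives the second claim. ∎

### 5.2. Local mixture models

Let $\phi$ be a known Schwartz density, for instance a Gaussian of known variance. Consider a density
$$\sum_{j=1}^r\sum_{a=0}^{l_j}(-1)^a\lambda_{ja}\,\phi^{(a)}(x-\xi_j).$$
It is the convolution of $\phi$ with a mixture of local Diracs. The first $N$ moments of the density and of the mixture are related by a known unitriangular matrix; see [GW20, Section 6]. Theorem 4.1 therefore lists all such densities in polynomial time from $\sum_j(l_j+2)/(1-\varepsilon)$ exact moments.

### 5.3. Multivariate mixtures and tensor decomposition

Write the coordinates of $\mathbb C^n$ as $(x,y)$ with $y\in\mathbb C^{n-1}$, and fix $q$ monomials $y^b$. The moments $\nu(x^sy^b)$ of a multivariate local Dirac at $(\xi,\upsilon)$ are those of a $\mathbb C^q$-valued local Dirac at $\xi$. For a fixed order $l$, the resulting coefficient vectors are dense in an irreducible variety $\Theta$. If the chosen monomials include all those of degree at most $2l+1$, then the coefficient vector and $\xi$ determine the component.

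Theorem 4.2 thus gives a multivariate algorithm of the kind asked for in [GW20], when the moments in the directions $y$ are fixed. Whenever general mixtures are algebraically identifiable from the moments with $s<M$, they are listed in polynomial time from those with $s<M/(1-\varepsilon)$.

For $l=0$ the threshold is explicit. Let $X\subseteq\mathbb C^q$ be the affine cone over a Segre–Veronese variety, and let $e=\dim X$. The *rank* of a tensor in $\operatorname{Sym}^{N-1}\mathbb C^2\otimes\mathbb C^q$ is the least number of terms $\ell^{N-1}\otimes v$, with $v\in X$, that sum to it. The expected generic rank is $Nq/(e+1)$.

**Corollary 5.2.** *Fix $X$ and $0<\varepsilon<1$. For all large $N$ and all*
$$r\le(1-\varepsilon)\,\frac{Nq}{e+1},$$
*a general tensor of rank $r$ has a unique decomposition with $r$ terms, and this decomposition can be computed in time polynomial in $N$.*

*Proof.* We use two known results about an irreducible cone $Z$ spanning a vector space $V$.

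* If $V$ is an irreducible representation of a group preserving $Z$, then the sums of $r$ points of $Z$ form a set of dimension $r\dim Z$ for all $r\le\dim V/\dim Z-\dim Z$ [BC23].
* If the sums of $r+1$ points form a set of dimension $(r+1)\dim Z$ and the Gauss map of $\mathbb P(Z)$ is nondegenerate, then a general sum of $r$ points has only one such representation [MM24].

Our cones of rank-one tensors have dimension $e+1$ and span irreducible representations. Their projectivizations are smooth and nonlinear, so their Gauss maps are nondegenerate. The two results give uniqueness for large $N$.

A general decomposition is an $X$-mixture, and the coordinates of the tensor are its first $N$ moments. Apply the first result with $M=\lfloor(1-\varepsilon/2)N\rfloor$ in place of $N$. For large $N$, it shows that a general $X$-mixture with $r$ components is $M$-regular. By Theorem 4.2, the decomposition is on the computed list. It is the only mixture there with at most $r$ components. ∎

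**Remark 5.3.** The uniqueness in Corollary 5.2 was known; the new assertion is the running time. Take Dirac mixtures in $\mathbb C^n$ with moments indexed by a box $N\times N_2\times\dots\times N_n$, where $N_2,\dots,N_n$ are fixed. The number of components can then approach $1/(n+1)$ times the number of moments. For large sides, Hankel matrices reach a fraction of about $2^{-n}$ [JSB01]. Cuyt and Lee [CL18] attain the parameter count with a specially chosen sampling set that contains $2r$ collinear points. In our setting, all sides of the box may be much shorter than $r$.

**Remark 5.4.** Let $X$ consist of the cubes of linear forms in $n$ variables. Corollary 5.2 then applies up to
$$r=(1-\varepsilon)\,N\,n(n+2)/6.$$
Every cubic in $n$ variables has cactus rank at most $2n$ [BR13], so every tensor of this format has cactus rank at most $2nN$. A matrix of linear forms that has rank $\tau$ on rank-one tensors therefore has rank at most $2nN\tau$ on all tensors [Gał17, Buc26]. Decomposition methods that require such a flattening to have rank $r\tau$, as in [OO13], must stop at $r=2nN$. Corollary 5.2 exceeds this by a factor of about $(n+2)/12$. Nonlinear equations beyond the cactus barrier were obtained by a different method in [DM26].

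**Open Problem 5.5.** Can the exponent of the running time in Theorem 4.1 be made independent of $\varepsilon$? Does Corollary 5.2 extend to forms of large degree in a fixed number of variables, where the set of moments grows in all directions?
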